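# Sharp thresholds for the Whittle and white-noise approximations of long-memory Gaussian time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ observations of a stationary Gaussian sequence with spectral density $|1-e^{i\lambda}|^{-2d}e^{h(\lambda)}$, where both $d$ and $h$ are unknown. Assume $|d|\le d_*<1/2$ and $\sum_{k\ge1}kw_kh_k^2\le1$, with $w_k$ nondecreasing. We prove that this experiment is asymptotically equivalent, in Le Cam's sense, to the Whittle experiment if and only if $w_k\to\infty$. It is asymptotically equivalent to observing the log-spectral density in Gaussian white noise if and only if $w_k/\log k\to\infty$. The equivalence maps are explicit. The main tool is a total variation inequality valid for every sample size and every Muckenhoupt spectral density.

## 1. Introduction

Päivärinta and Piiroinen [PP] study the exact posterior of the Hurst parameter of fractional Brownian motion. They avoid Whittle's approximation because they found no result showing that it approximates the original statistical problem. We answer that question for all decision problems with bounded loss and for all priors, and we allow an unknown nonparametric short-memory component.

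### The experiments

Let $\mu$ be normalized Lebesgue measure on the circle $[-\pi,\pi)$, and write $u_k=\int ue^{-ik\lambda}d\mu$. Divide $[-\pi,\pi)$ into equal consecutive cells $J_1,\dots,J_n$ with midpoints $\lambda_j$. Let $\bar u_j$ be the mean of $u$ on $J_j$. For an even, positive, integrable $f$, put
$$T_n(f)=(f_{j-k})_{j,k\le n},\qquad D_n(f)=\operatorname{diag}(\bar f_1,\dots,\bar f_n).$$
We compare three experiments:

- $\mathcal E_n$, the time series: $X\sim N(0,T_n(f))$.
- $\mathcal W_n$, the Whittle experiment in the form used in [GNZ]: $Y\sim N(0,D_n(f))$.
- $\mathcal G_n$, white noise: $dZ=\log f\,d\mu+\sqrt{2/n}\,dW$, where $W$ is white noise with intensity $\mu$.

The Le Cam distance $\Delta$ tends to zero if there are Markov kernels in both directions, not depending on $f$, that reproduce the laws up to $o(1)$ in total variation (TV), uniformly in $f$.

### Previous results

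The best known result is due to Golubev, Nussbaum and Zhou [GNZ]. They prove $\Delta(\mathcal E_n,\mathcal W_n)\to0$ for densities bounded away from zero in a Sobolev ball $H^s$, $s>1/2$. For $\mathcal G_n$ they also require a bound in the Besov space $B^s_{6,6}$; see also [GN]. Their proofs are nonconstructive, and they leave explicit equivalence maps as an open problem. Butucea, Meister and Rohde [BMR] treat locally stationary processes under higher smoothness. Both papers need covariance eigenvalues bounded away from $0$ and $\infty$. This excludes fractional Gaussian noise for every $H\ne1/2$.

For long memory there are parametric efficiency and local asymptotic normality theorems [FT, Da, LRR, CGLL, BF]. There are also semiparametric rates and posterior limits for particular priors [MS, KR]. The equivalence theorem of [SH] concerns an unknown mean in fractional noise of known covariance. I know of no earlier nonparametric equivalence theorem for an unknown long-memory spectrum.

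### New results

Fix $0\le d_*<1/2$ and a positive nondecreasing sequence $(w_k)$. The parameter set is
$$\mathcal F=\Big\{f=|1-e^{i\lambda}|^{-2d}e^{h}:\ |d|\le d_*,\ h\text{ real and even},\ \sum_{k\ge1}kw_kh_k^2\le1\Big\}.$$
The scale $e^{h_0}$ is unrestricted, and $h$ need not be bounded.

**Theorem 1.** *Over $\mathcal F$:*

*(a) $\Delta(\mathcal E_n,\mathcal W_n)\to0$ if and only if $w_k\to\infty$.*

*(b) $\Delta(\mathcal E_n,\mathcal G_n)\to0$ if and only if $w_k/\log k\to\infty$.*

The kernels are constructed in the proof. Both equivalences hold on every Sobolev ball of smoothness $s>1/2$. Even for $d_*=0$, the theorem removes the Besov condition of [GNZ] and locates both thresholds exactly. The thresholds differ: for $w_k=\log(k+1)$ the Whittle approximation is valid and the white-noise approximation is not.

Increments of fractional Brownian motion have spectral density proportional to $|1-e^{i\lambda}|^2\sum_k|\lambda+2\pi k|^{-2H-1}$. Here $d=H-\frac12$, and $h$ is Lipschitz uniformly for $H$ in compact subsets of $(0,1)$. So the model of [PP] is covered on such subsets, with any sampling step and any volatility.

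The next theorem is the basis of the proof. Write $\langle\cdot\rangle_I$ for the mean over $I$, and set
$$[g]=\sup_{\text{arcs }I}\langle g\rangle_I\langle 1/g\rangle_I,\qquad \|u\|_*^2=\sum_{k\ge1}k|u_k|^2 .$$
Thus $[g]$ is the Muckenhoupt $A_2$ constant.

**Theorem 2.** *For each $B$ there is a constant $C_B$ with the following property. For every $n$ and every even $g$ with $[g]\le B$, there is an explicit invertible real matrix $\Psi_g$ such that, for every even, positive, integrable $f$ with $\log f\in L^1$,*
$$\mathrm{TV}\Big(N\big(0,\Psi_gT_n(f)\Psi_g^{\top}\big),\,N\big(0,D_n(f)\big)\Big)\le C_B\,\|\log(f/g)\|_* .$$

The matrix $\Psi_1$ is the real discrete Fourier transform, which by itself is not an equivalence map [GNZ, §2]. Our map from $\mathcal E_n$ to $\mathcal W_n$ is $X\mapsto\Psi_{\hat g}X$, for a rough randomized estimate $\hat g$ of $f$.

Section 7 gives two applications. Exact and corrected Whittle posteriors merge for every prior, and we find the exact asymptotic minimax risk for testing the memory parameter.

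## 2. Tools

Below, $|x-y|$ is distance on the circle, integrals are with respect to $\mu$, and $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm. Constants in $\lesssim$ never depend on $n$ or on the particular density. We use the following standard facts.

**(F1)** For real $u$, $\ 2\|u\|_*^2=\iint|u(x)-u(y)|^2\,|e^{ix}-e^{iy}|^{-2}$.

**(F2)** If $[g]\le B$, the Riesz projection is bounded on $L^2(g\,d\mu)$. Moreover there are $p>1$ and $B'$ with $[g^t]\le B'$ for $|t|\le p$. The norm bound, $p$ and $B'$ depend only on $B$ [HMW; Ga, Ch. VI].

**(F3)** For real $u$, $\int e^u\le\exp(u_0+\|u\|_*^2)$. This is the Lebedev–Milin inequality [Du, Ch. 5]. Since $\|\cdot\|_*$ is Möbius invariant, it also holds with Poisson averages in place of $\mu$-averages. The normalized indicator of an arc is at most a constant times a Poisson kernel, so $[e^u]\lesssim e^{2\|u\|_*^2}$.

**(F4)** For $2<q<\infty$ and any arc $I$, the Sobolev embedding $H^{1/2-1/q}\subset L^q$ [DPV], rescaled to $I$, gives
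$$\big\langle|u(x)-u(y)|^q\big\rangle_{I\times I}^{2/q}\le C_q\iint_{I\times I}\Big(\frac{|x-y|}{|I|}\Big)^{2/q}\frac{|u(x)-u(y)|^2}{|x-y|^2}.$$

**(F5)** For orthonormal $\alpha_1,\dots,\alpha_n\in L^2(\mu)$, let $G_\alpha(\varphi)=(\int\alpha_j\overline{\alpha_k}\varphi)_{j,k}$. If $\varphi>0$ and the matrices are finite, then $G_\alpha(\varphi)^{-1}\le G_\alpha(1/\varphi)$. To see this, take the Schur complement in the Gram matrix of the $2n$ functions $\varphi^{\pm1/2}\alpha_j$.

**(F6)** $\mathrm{TV}(N(0,\Sigma),N(0,\Sigma'))\lesssim\|\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}\|_{\rm HS}$.

The first inequality in the next lemma is an exponential form of a weighted commutator estimate; compare [LLW].

**Lemma 3.** *Let $[g]\le B$, let $u$ be real with $\|u\|_*\le1$, and put $f=ge^u$ and $\omega(x,y)=|u(x)-u(y)|$. With constants depending only on $B$,*
$$\iint\frac{(e^{\omega}-1)^2}{|x-y|^2}\,\frac{g(x)}{g(y)}\lesssim\|u\|_*^2,\tag{1}$$
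$$\sum_{j}\big(\log(\bar f_j/\bar g_j)-\bar u_j\big)^2\lesssim\|u\|_*^2.\tag{2}$$

*Proof.* Consider the arcs of length $2\pi2^{-i}$ starting at multiples of $\pi2^{-i}$, for $i\ge0$. Any two points $x\ne y$ lie in one such arc $I$ with $|I|\le4|x-y|$. So the left side of (1) is at most a constant times
$$\sum_I\big\langle\omega^2e^{2\omega}g(x)/g(y)\big\rangle_{I\times I}\le[g^p]^{1/p}\sum_I\langle\omega^{4p'}\rangle_{I\times I}^{1/(2p')}\langle e^{4p'\omega}\rangle_{I\times I}^{1/(2p')}.$$
Here $p$ comes from (F2) and $p'$ is its conjugate exponent.

The last mean is at most $2[e^{4p'u}]\lesssim1$, by (F3). Apply (F4) with $q=4p'$ to the other mean. For fixed $x,y$, the sum of $(|x-y|/|I|)^{2/q}$ over our arcs containing both points is bounded by a geometric series. Now (F1) gives (1).

For any random variable $\xi$ we have $|\log Ee^\xi|\le E(e^{|\xi|}-1)$. Apply this to $\xi=u-\bar u_j$ under the probability measure proportional to $g$ on $J_j$. Jensen's inequality and then Cauchy–Schwarz give
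$$|\log(\bar f_j/\bar g_j)-\bar u_j|\le\Big\langle\frac{g(x)}{\bar g_j}(e^\omega-1)\Big\rangle_{J_j\times J_j}\le\Big\langle\frac{g(x)}{g(y)}(e^\omega-1)^2\Big\rangle_{J_j\times J_j}^{1/2}.$$
Since $|x-y|\le2\pi/n$ on $J_j\times J_j$, (2) follows from (1). ∎

## 3. Proof of Theorem 2

Constants in this section depend only on $B$. The idea is to build an isometry between weighted polynomials and weighted step functions that almost commutes with multiplication operators.

### Step 1. Two subspaces

Let $\mathcal P\subset L^2(\mu)$ be spanned by $e_k=e^{ik\lambda}$, $0\le k<n$. Let $\mathcal S$ be the space of functions constant on each cell. Choose an orthonormal basis $(s_j)$ of $\mathcal S$ as follows. For each pair of cells $J,-J$, take
$$\sqrt{n/2}\,(1_J+1_{-J})\quad\text{and}\quad i\sqrt{n/2}\,(1_J-1_{-J}).$$
For a central cell $J$, take $\sqrt n\,1_J$. Then, for even $f$,
$$G_e(f)=T_n(f),\qquad G_s(f)=D_n(f).$$

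Let $\Pi_{\mathcal P},\Pi_{\mathcal S}$ be the orthogonal projections, and put
$$O_0\varphi=\sum_j(\Pi_{\mathcal P}\varphi)(\lambda_j)1_{J_j}.$$
By the discrete Parseval identity, $O_0$ maps $\mathcal P$ isometrically onto $\mathcal S$. Since $|\sum_{k<n}e^{ikt}|\le\min(n,\pi/|t|)$ for $|t|\le\pi$,
$$\text{the integral kernels of }\Pi_{\mathcal P},\ \Pi_{\mathcal S},\ O_0\text{ are bounded by }2\pi/|x-y|.\tag{3}$$

### Step 2. Construction of $\Psi_g$

Let $\Pi$ be either projection, and take $p$ from (F2). The finite-rank idempotents
$$E_z=g^{z/2}\,\Pi\,g^{-z/2},\qquad|\operatorname{Re}z|<p,$$
depend analytically on $z$. The norm of $E_z$ equals that of $\Pi$ on $L^2(g^{\operatorname{Re}z}d\mu)$, and this is uniformly bounded. For $\Pi_{\mathcal P}$, which is a difference of two modulated Riesz projections, use (F2). For $\Pi_{\mathcal S}$, use Cauchy–Schwarz on each cell. Cauchy's estimate now gives $\|E_t-E_{t'}\|\lesssim|t-t'|$ on $[-1,1]$.

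For $t\in[0,1]$, let $P_t$ be the orthogonal projection onto $g^{t/2}\operatorname{ran}\Pi$. We have $E_t^*=E_{-t}$, $P_tE_t=E_t$ and $P_tE_t^*=P_t$. These give the Kerzman–Stein formula [KS]
$$P_t=E_t(1+E_t-E_{-t})^{-1}.\tag{4}$$
The inverse has norm at most one, because $E_t-E_{-t}$ is skew-adjoint. Hence $\|P_t-P_{t'}\|\lesssim|t-t'|$.

Partition $[0,1]$ into equal steps, their number depending only on $B$, so that consecutive projections $P,P'$ satisfy $\|P'-P\|\le1/2$. For each step form the operator (as in [Ka, Ch. I])
$$P'P\big(1-(P'-P)^2\big)^{-1/2}.\tag{5}$$
The operator $(P'-P)^2$ commutes with $P$ and $P'$, and $P(1-(P'-P)^2)=PP'P$. So (5) maps $\operatorname{ran}P$ isometrically onto $\operatorname{ran}P'$ and vanishes on the orthogonal complement.

Let $R_{\mathcal P}$ and $R_{\mathcal S}$ be the ordered products of the operators (5), for the two choices of $\Pi$. Then
$$O=R_{\mathcal S}\,O_0\,R_{\mathcal P}^*$$
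is a partial isometry from $g^{1/2}\mathcal P$ onto $g^{1/2}\mathcal S$. Define the invertible matrix $\Psi_g$ by
$$O^*(g^{1/2}s_j)=g^{1/2}\sum_k(\Psi_g)_{jk}e_k.$$
The conjugation $\varphi(\lambda)\mapsto\overline{\varphi(-\lambda)}$ commutes with $O$ and fixes $g$, $e_k$ and $s_j$. Therefore $\Psi_g$ is real. The formulas also show that it depends measurably on $g$.

### Step 3. Near-commutation

For bounded real $u$, put $A^u=e^{u/2}Ae^{-u/2}$. The map $A\mapsto A^u$ is a continuous automorphism of the algebra of bounded operators. Call $A$ *tame* if, for some $C$ depending only on $B$,
$$\|A\|\le C,\qquad\|A^u-A\|_{\rm HS}\le C\|u\|_*\quad\text{whenever }\|u\|_*\le1/C.$$

If $A$ has kernel $A(x,y)$, then $A^u-A$ has kernel $(e^{(u(x)-u(y))/2}-1)A(x,y)$. By (3), and by (1) applied to $g^t$, the operators $O_0$ and $E_t$, $|t|\le1$, are tame.

Tameness is preserved by sums and by the following three operations.

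- *Products.* We have $(AA')^u-AA'=(A^u-A)A'^u+A(A'^u-A')$.
- *Inverses, when $\|A^{-1}\|\le1$.* For small $\|u\|_*$ we have $\|(A^u)^{-1}\|\le2$, and $(A^{-1})^u-A^{-1}=(A^u)^{-1}(A-A^u)A^{-1}$.
- *The map $A\mapsto(1-A)^{-1/2}$, when $\|A\|\le1/4$.* For small $\|u\|_*$ we have $\|A^u\|\le1/2$. Then $\|(A^u)^k-A^k\|_{\rm HS}\le k2^{1-k}\|A^u-A\|_{\rm HS}$, and we sum the binomial series.

By (4) and (5), $O$ is obtained from tame operators by a bounded number of these operations. So $O$ is tame.

### Step 4. The divergence

Let $u=\log(f/g)$. Since TV is at most one, we may assume that $\|u\|_*$ is small. Suppose first that $u$ is bounded.

The families $\beta_j=(g/\bar g_j)^{1/2}s_j$ and $\alpha_j=O^*\beta_j$ are orthonormal, and $O(x,y)=\sum_j\beta_j(x)\overline{\alpha_j(y)}$. After multiplying the Gaussian vectors by $D_n(g)^{-1/2}$, the two covariance matrices in the theorem become $G_\alpha(e^u)$ and $G_\beta(e^u)$. By (F5), twice the sum of the two Kullback–Leibler divergences between these laws is
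$$\begin{aligned}
&\operatorname{tr}\big(G_\beta(e^u)^{-1}G_\alpha(e^u)\big)+\operatorname{tr}\big(G_\alpha(e^u)^{-1}G_\beta(e^u)\big)-2n\\
&\quad\le\operatorname{tr}\big(G_\beta(e^{-u})G_\alpha(e^u)\big)+\operatorname{tr}\big(G_\alpha(e^{-u})G_\beta(e^u)\big)-2n\\
&\quad=\iint|O(x,y)|^2\big(e^{u(y)-u(x)}+e^{u(x)-u(y)}-2\big)\\
&\quad=\|O^u-O^{-u}\|_{\rm HS}^2\lesssim\|u\|_*^2.
\end{aligned}$$
Pinsker's inequality proves the theorem for bounded $u$.

In general, truncate $u$ at $\pm M$. By (F1) this does not increase $\|u\|_*$. The corresponding densities are dominated by $f+g$ and converge to $f$, so the covariance matrices converge as $M\to\infty$. ∎

## 4. Localization, and sufficiency in Theorem 1(a)

Let $\ell=-2\log|1-e^{i\lambda}|=2\sum_{k\ge1}k^{-1}\cos k\lambda$. For $f\in\mathcal F$, the function $L=\log f=d\ell+h$ has Fourier coefficients
$$c_k=d/k+h_k,\qquad k\ge1.$$

Fix $d'\in(d_*,1/2)$. Call $f=e^{d\ell+h}$ *regular* if $|d|\le d'$, $h_0=0$ and $\|h\|_*\le w_1^{-1/2}+1$. In this section, fix $p\in(1,2)$ with $2d'p^2<1$, and let $q$ be its conjugate exponent. The weights $|1-e^{i\lambda}|^a$ have bounded $A_2$ constants for $a$ in compact subsets of $(-1,1)$. Hölder's inequality and (F3) therefore give a constant $B$ with
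$$\|f\|_p+\|1/f\|_p+[f]\le B\quad\text{for all regular }f.\tag{6}$$

**Lemma 4.** *There is $\kappa>0$ such that each of the three experiments has estimators $\hat c_k$ satisfying $\max_{1\le k\le n}|\hat c_k-c_k|\lesssim n^{-\kappa}$ with probability tending to one, uniformly on $\mathcal F$.*

*Proof.* In $\mathcal G_n$ take $\hat c_k=\int\cos k\lambda\,dZ\sim N(c_k,1/n)$. Any $\kappa<1/2$ works.

In the other two experiments our estimators will be scale invariant, so assume $h_0=0$. Put
$$\hat\gamma_k=\frac1n\sum_{t\le n-|k|}X_tX_{t+|k|}\quad\text{in }\mathcal E_n,\qquad\hat\gamma_k=\frac1n\sum_jY_j^2\cos k\lambda_j\quad\text{in }\mathcal W_n.$$
In both cases $|E\hat\gamma_k-f_k|\lesssim|k|/n$.

The covariance $\Sigma$ of the data satisfies $\operatorname{tr}\Sigma\lesssim n$. Unit vectors in $\mathcal P$ and $\mathcal S$ are bounded by $\sqrt n$, so Hölder's inequality gives $\|\Sigma\|\le n^{1/p}\|f\|_p$. Since $n\hat\gamma_k$ is a quadratic form of norm at most one,
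$$\operatorname{Var}\hat\gamma_k\le2n^{-2}\operatorname{tr}\Sigma^2\lesssim n^{-1/q}.$$

Parseval's identity gives $\|L(\cdot+t)-L\|_2^2\lesssim|t|$, and $L$ is bounded in every $L^r$, $r<\infty$, by (F3). By interpolation and (6), for some $c\in(0,1)$,
$$\|f(\cdot+t)-f\|_1\le2\|f\|_p\|L(\cdot+t)-L\|_q\lesssim|t|^c.$$
Hence the nonnegative Fejér estimator $\hat f=\sum_{|k|<M}(1-|k|/M)\hat\gamma_ke^{ik\lambda}$ satisfies
$$E\|\hat f-f\|_1\lesssim M^{-c}+M^2/n+Mn^{-1/(2q)}.$$
For $M=\lceil n^{1/(4q)}\rceil$, this is $O(n^{-3\kappa})$ for some $\kappa\in(0,1/4)$.

With probability tending to one, $\|\hat f-f\|_1\le n^{-2\kappa}$, and then $\epsilon:=n^{-\kappa}\hat\gamma_0\asymp n^{-\kappa}$. On this event,
$$\|\log(\hat f+\epsilon)-L\|_1\le\|\hat f-f\|_1/\epsilon+\epsilon\|1/f\|_1\lesssim n^{-\kappa}.$$
Take the $\hat c_k$ to be the Fourier coefficients of $\log(\hat f+\epsilon)$. ∎

Assume now that $w_k\to\infty$. Set $m=\lfloor n^{\kappa/4}\rfloor$ and $r_n=w_m^{-1/2}+m^{-1}$. Choose $\eta_n\to0$ with $r_n/\eta_n\to0$. If $w_k/\log k\to\infty$, then $r_n^2\log n\to0$, and in that case we also arrange that
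$$\eta_n^2\log n\to0.\tag{7}$$

We add noise to the preliminary estimator to make it nearly independent of the data. This device is from [BMR].

**Proposition 5.** *Each experiment has a randomized estimator $\hat g$ with $[\hat g]\le B$. For each $f\in\mathcal F$ there is also a random function $g^\circ$, independent of the data and with the same law in all three experiments. Uniformly in $f$, for large $n$:*

*(i) The laws of $(\text{data},\hat g)$ and $(\text{data},g^\circ)$ differ by $o(1)$ in TV.*

*(ii) Every value $g$ of $g^\circ$ satisfies $[g]\le B$. For each such value there is an even $u$ with $\|u\|_*\lesssim\eta_n$, such that replacing $f$ by $ge^u$ changes the law in each experiment by $o(1)$ in TV.*

*Proof.* Put
$$\hat d=\sum_{m<k\le m^2}\hat c_k\Big/\sum_{m<k\le m^2}k^{-1}.$$
The denominator is of order $\log n$, and $\sum_{k>m}kh_k^2\le1/w_m$. By Cauchy–Schwarz and Lemma 4, with probability tending to one,
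$$|\hat d-d|\lesssim r_n(\log n)^{-1/2},\qquad\max_{k\le m}|\hat c_k-c_k|\lesssim m^{-4}.\tag{8}$$

Let $U_0,\dots,U_m$ be independent and uniform on $[-1,1]$. Define
$$\tilde d=\hat d+\eta_n(\log n)^{-1/2}U_0,\qquad\tilde c_k=\hat c_k+m^{-2}U_k,$$
$$\hat g=\exp\Big(\tilde d\,\ell+2\sum_{k=1}^m(\tilde c_k-\tilde d/k)\cos k\lambda\Big).$$
Replace $\hat g$ by $1$ if $[\hat g]>B$. Define $d^\circ,c_k^\circ,g^\circ$ by the same formulas, with $d,c_k$ in place of $\hat d,\hat c_k$.

Given the data, the two parameter vectors are uniform on translates of one box. On the event (8), their TV distance is $O(r_n/\eta_n+m^{-1})$. This proves (i).

For (ii) we may rescale so that $h_0=0$. Let $\delta=d-d^\circ$, so $|\delta|\le\eta_n(\log n)^{-1/2}$. The formula for $g^\circ$ gives $\log(f/g^\circ)=\delta\ell+v$, where
$$v_k=c_k-c_k^\circ-\delta/k\quad(1\le k\le m),\qquad v_k=h_k\quad(k>m).$$
Thus $\|v\|_*\lesssim\eta_n$. For large $n$ the function $g^\circ$ is regular, so it is never replaced by $1$.

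Let $\ell^\flat$ be the Fourier partial sum of $\ell$ of order $\lceil n^{3q}\rceil$. Then $\|\ell^\flat\|_*^2\lesssim\log n$, and $\|\ell-\ell^\flat\|_q\lesssim n^{-3}$ by Hausdorff–Young. Put
$$u=v+\delta\ell^\flat,\qquad f^\flat=g^\circ e^u.$$
Then $\|u\|_*\lesssim\eta_n$, the density $f^\flat$ is regular, and $\|\log f-\log f^\flat\|_q\lesssim n^{-3}$. This settles $\mathcal G_n$.

By (6), we also have $\|f-f^\flat\|_1\lesssim n^{-3}$. In $\mathcal E_n$ and $\mathcal W_n$, the covariance matrices therefore differ by at most $n\|f-f^\flat\|_1\lesssim n^{-2}$ in Hilbert–Schmidt norm. By (F5), $\|\Sigma^{-1}\|\le n\|1/f\|_1\lesssim n$. Now apply (F6). ∎

**Proof of sufficiency in (a).** Write $\approx$ for equality of laws up to $o(1)$ in TV, uniformly on $\mathcal F$. Then
$$(\Psi_{\hat g}X,\hat g)\approx(\Psi_{g^\circ}X,g^\circ)\approx(Y,g^\circ)\approx(Y,\hat g(Y)).\tag{9}$$
The outer steps use (i). The middle step uses (ii) and Theorem 2, conditionally on $g^\circ$. Applying the map $(y,g)\mapsto\Psi_g^{-1}y$ to (9) gives the reverse kernel. ∎

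## 5. Sufficiency in Theorem 1(b)

We use a dyadic quantile coupling in the tradition of [BCLZ, Ca]. To reach the sharp threshold, we compute its Kullback–Leibler divergence directly and centre it at a thresholded estimate.

### A coupling inequality

Let $\zeta$ be standard normal. For $\nu\ge1$, let $q_\nu$ be the increasing odd function such that $q_\nu(\zeta)$ has density proportional to $(1-\rho^2)^{\nu/2-1}$ on $(-1,1)$.

**Lemma 6.** *For all real $a$, $\ |Eq_\nu(\zeta+\sqrt\nu\,a)-a|\lesssim|a|/\nu+|a|^3$.*

*Proof.* Put $r(z)=\operatorname{sgn}(z)\sqrt{-\nu\log(1-q_\nu(z)^2)}$ and $s=r/\sqrt\nu$. The density of $r(\zeta)$ is proportional to $e^{-r^2/2}k(s)$, where $k(s)^2=s^2/(1-e^{-s^2})$.

The function $k$ increases with $|s|$, whereas $k(s)^2e^{-s^2/2}=(s^2/2)/\sinh(s^2/2)$ decreases. Comparison by monotone likelihood ratios gives Wallace's bounds [Wa]:
$$|z|\le|r(z)|\le\big(1-\tfrac1{2\nu}\big)^{-1/2}|z|.$$
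Also $|q_\nu|=(1-e^{-s^2})^{1/2}=|s|+O(|s|^3)$. So the odd function $e(z)=q_\nu(z)-z/\sqrt\nu$ satisfies $|e(z)|\lesssim(|z|+|z|^3)\nu^{-3/2}$.

It follows that $|Ee(\zeta+t)|\lesssim(|t|+|t|^3)\nu^{-3/2}$. For $|t|\ge1$ this is immediate. For $|t|\le1$, the expectation vanishes at $t=0$ and has derivative $E[\zeta e(\zeta+t)]=O(\nu^{-3/2})$. Take $t=\sqrt\nu\,a$. ∎

Let $K\ge2$ be a power of two dividing $N$. Split $\{1,\dots,N\}$ into consecutive blocks $R$ of size $K$. Let $I$ range over their dyadic sub-blocks of size at least two, including the blocks themselves. Write $I^\pm$ for the halves of $I$, and put $\chi_I=1_{I^+}-1_{I^-}$ and $\nu_I=|I|/2$. Every $\theta\in\mathbb R^N$ has a Haar expansion
$$\theta=\sum_R\theta_R1_R+\sum_Ia_I\chi_I.$$

Let $\mathsf A_\theta$ be the law of independent gamma variables $S_j$ with shape $1/2$ and scale $e^{\theta_j}$. Let $\mathsf N_\theta=N(\theta,2\,\mathrm{Id})$. Put $S_I=\sum_{j\in I}S_j$ and $\rho_I=(S_{I^+}-S_{I^-})/S_I$. Define a bijection $\mathcal T:(0,\infty)^N\to\mathbb R^N$ by
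$$\mathcal T(S)=\sum_R\log(S_R/\nu_R)\,1_R+\sum_I\nu_I^{-1/2}q_{\nu_I}^{-1}(\rho_I)\,\chi_I.$$

**Lemma 7.** *Let $\sigma^2=\sum_Ia_I^2$ and $\tau=\max_I|I|a_I^2$. If $\sigma$ is smaller than a suitable absolute constant, then*
$$\mathrm{KL}(\mathsf N_\theta\,\|\,\mathcal T\mathsf A_\theta)\lesssim\sigma^2(1+\tau)+N/K^2.$$

*Proof.* Multiplying $S$ by $e^c$ on a block adds $c$ to $\mathcal T(S)$ on that block. So we may assume that every $\theta_R=0$.

Let $Q=\mathcal T^{-1}\mathsf N_\theta$. The variables $S_R$ and $\rho_I$ are independent under $Q$. By the beta–gamma identities, they are also independent under $\mathsf A_0$. Their laws are as follows.

- The variable $q_{\nu_I}^{-1}(\rho_I)$ is $N(\sqrt{\nu_I}\,a_I,1)$ under $Q$ and $N(0,1)$ under $\mathsf A_0$.
- With $\nu=K/2$, the variable $\log(S_R/\nu)$ is $N(0,1/\nu)$ under $Q$. Under $\mathsf A_0$ it has density $\nu^\nu e^{\nu x-\nu e^x}/\Gamma(\nu)$.

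By Stirling's formula, the divergence in the second case is
$$-\tfrac12\log(2\pi e/\nu)-\nu\log\nu+\log\Gamma(\nu)+\nu e^{1/(2\nu)}=O(1/K).$$
Therefore
$$\mathrm{KL}(Q\|\mathsf A_0)=\tfrac12\sum_I\nu_Ia_I^2+O(N/K^2).\tag{10}$$

Let $b_I=E_Q\rho_I$. By Lemma 6,
$$|b_I-a_I|\lesssim|a_I|/\nu_I+|a_I|^3.\tag{11}$$
In particular $|b_I|\lesssim|a_I|$ and $|b_I|\le1/2$.

For $j\in R$ we have $S_j=S_R\prod_{I\ni j}(1+\chi_I(j)\rho_I)/2$. Independence gives $E_QS_j=e^{t_j}/2$, where
$$t_j=\frac1K+\sum_{I\ni j}\log(1+\chi_I(j)b_I).$$
Summing over $j$, we find
$$\sum_je^{t_j}=Ne^{1/K},\qquad\sum_jt_j=\frac NK+\sum_I\nu_I\log(1-b_I^2).\tag{12}$$

Next,
$$t_j-\theta_j=\frac1K+\sum_I\chi_I(j)(\operatorname{artanh}b_I-a_I)+\frac12\sum_{I\ni j}\log(1-b_I^2).$$
By (11), these numbers are uniformly bounded. Moreover,
$$\sum_j\Big(\sum_{I\ni j}a_I^2\Big)^2\le2\sum_Ia_I^2\sum_{I'\supseteq I}|I|a_{I'}^2\le4\sigma^2\tau.$$
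Together with (11) and the orthogonality of the $\chi_I$, this yields
$$\sum_j(t_j-\theta_j)^2\lesssim N/K^2+\sigma^2(1+\tau).\tag{13}$$

Since $\sum_j\theta_j=0$, we have $\log(d\mathsf A_\theta/d\mathsf A_0)=-\sum_jS_j(e^{-\theta_j}-1)$. Hence
$$\mathrm{KL}(Q\|\mathsf A_\theta)=\mathrm{KL}(Q\|\mathsf A_0)+\tfrac12\sum_j(e^{t_j-\theta_j}-e^{t_j}).$$
Use $e^x\le1+x+Cx^2$ for bounded $x$, together with (10), (12) and (13). We obtain
$$\mathrm{KL}(Q\|\mathsf A_\theta)\le\tfrac12\sum_I\nu_I(a_I^2-b_I^2)+C\big(N/K^2+\sigma^2(1+\tau)\big).$$
By (11), the remaining sum is at most a constant times $\sum_I(a_I^2+\nu_Ia_I^4)\le\sigma^2(1+\tau)$. ∎

### From the coupling to equivalence

We use the standard splitting principle [Nu]. Let $(\mathsf A_\theta)$ and $(\mathsf N_\theta)$ be any two experiments, and let $\mathsf K_t$ be kernels between them. Call $t$ *good* for $\theta$ if $\mathrm{TV}(\mathsf K_t\mathsf A_\theta,\mathsf N_\theta)\le\epsilon$. Suppose each experiment has an estimator that is good with probability at least $1-\epsilon$.

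Then one kernel carries $\mathsf A_\theta^{\otimes2}$ to within $4\epsilon$ of $\mathsf N_\theta^{\otimes2}$. First estimate $t$ from the first copy and transform the second. Then estimate $t$ from the transformed second copy and transform the first. Each step costs at most $2\epsilon$.

Assume (7). Suppose first that $n=2N$, where $N$ is divisible by a power of two $K$ with $N/K^2\to0$.

**Reduction.** By Proposition 5, it suffices to compare $\mathcal W_n$ and $\mathcal G_n$ at $f=ge^u$, where $g$ is known, $[g]\le B$ and $\|u\|_*\lesssim\eta_n$. Put $\theta=(\bar u_j)_{j\le N}$, and recall that $\bar u_j=\bar u_{n+1-j}$.

In $\mathcal W_n$, the variables $Y_j^2/(2\bar g_j)$ are sufficient. By (2) and (F6), their joint law is within $O(\eta_n)$ of $\mathsf A_\theta^{\otimes2}$.

In $\mathcal G_n$, subtract the drift $\log g$ and replace $u$ by its cell means. By (F1), the divergence this causes is at most
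$$\sum_j\big\langle|u(x)-u(y)|^2\big\rangle_{J_j\times J_j}\lesssim\eta_n^2.$$
The cell increments multiplied by $n$ are then sufficient, and their law is $\mathsf N_\theta^{\otimes2}$.

These two reductions are reversed by adding random signs and Brownian bridges, respectively.

**Size of the Haar coefficients.** Identify $I^\pm$ with the corresponding adjacent arcs. Then
$$a_I^2\lesssim\iint_{I^+\times I^-}\frac{|u(x)-u(y)|^2}{|x-y|^2}.$$
These product sets are disjoint, so $\sum_Ia_I^2\lesssim\eta_n^2$.

**Centring.** Under $\mathsf A_\theta$, the variable $\log S_j$ equals $\theta_j$ plus i.i.d. noise with exponential tails. The same is true of the observations under $\mathsf N_\theta$. In either case let $\hat a_I$ be the empirical Haar coefficients, in which the mean of the noise cancels. Bernstein's inequality gives, with probability tending to one,
$$|\hat a_I-a_I|\le\epsilon_I:=C\sqrt{\log n/|I|}\quad\text{for all }|I|\ge\log n.$$
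Define the soft-thresholding estimator
$$t=\sum_{|I|\ge\log n}\operatorname{sgn}(\hat a_I)(|\hat a_I|-\epsilon_I)_+\,\chi_I.$$

On this event, the Haar coefficients of $\theta-t$ are bounded by $\min(|a_I|,2\epsilon_I)$ when $|I|\ge\log n$, and equal $a_I$ otherwise. So for $\theta-t$ we have $\sigma^2\lesssim\eta_n^2$ and $\tau\lesssim\log n$.

By Lemma 7 and (7), the bijection
$$S\mapsto t+\mathcal T\big((e^{-t_j}S_j)_j\big)$$
carries $\mathsf A_\theta$ to within $o(1)$ of $\mathsf N_\theta$. Its inverse does the reverse. The splitting principle gives $\Delta(\mathcal W_n,\mathcal G_n)\to0$ along these $n$. By part (a), $\Delta(\mathcal E_n,\mathcal G_n)\to0$ along these $n$ as well.

**General $n$.** Take a power of two $K\asymp n^{2/3}$ and consecutive multiples $n_-\le n<n_+$ of $2K$. Both $\mathcal E_n$ and $\mathcal G_n$ become more informative as $n$ increases, and the result is proved for $n_\pm$. It remains to carry $\mathcal G_{n_-}$ to $\mathcal G_{n_+}$.

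Each of these is equivalent to two independent copies of the model with doubled noise variance. Since $\sum_{k>M}c_k^2\lesssim1/M$, projecting one copy onto the frequencies $|k|\le\sqrt n$ gives an estimator with $E\|\hat L-L\|_2^2\lesssim n^{-1/2}$. Thus $\|\hat L-L\|_2^2\le n^{-2/5}$ with probability tending to one.

For fixed $\hat L$ with this property, the map
$$dZ\mapsto\hat L\,d\mu+\sqrt{n_-/n_+}\,(dZ-\hat L\,d\mu)$$
produces the required noise level. Its error in the drift causes a divergence of order $n\cdot n^{-2/3}\cdot n^{-2/5}\to0$. The splitting principle completes the proof. ∎

## 6. Necessity

All the examples have $d=0$. If two sequences of experiments are asymptotically equivalent, then the TV distance between any two given mixtures of their laws is the same in both, up to $o(1)$.

### Bounded $w$: both equivalences fail

This example is in the spirit of [BZ]. Put $k=\lfloor5n/4\rfloor$, $b=\epsilon/\sqrt n$ and
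$$f=\frac{|1+be^{ik\lambda}|^2}{1+b^2}=1+\frac{2b}{1+b^2}\cos k\lambda.$$
Then $\|\log f\|_*^2=k\sum_{j\ge1}b^{2j}/j\lesssim\epsilon^2$. So $f\in\mathcal F$ for a small fixed $\epsilon$. Since $k\ge n$, we have $T_n(f)=T_n(1)$, and the time series cannot distinguish $f$ from $1$.

On the other hand, $n\|\log f\|_2^2\asymp\epsilon^2$. Also, for large $n$,
$$\bar f_j-1=\frac{2b}{1+b^2}\,\frac{\sin(\pi k/n)}{\pi k/n}\cos k\lambda_j,\qquad\sum_j\cos^2k\lambda_j=\frac n2,$$
so $\sum_j(\bar f_j-1)^2\asymp\epsilon^2$. The laws at $f$ and at $1$ thus stay a positive Hellinger distance apart in both $\mathcal W_n$ and $\mathcal G_n$. This completes the proof of (a).

### The logarithmic obstruction

It remains to treat the case $w_k\to\infty$ with $\liminf w_k/\log k<\infty$. By (a), it suffices to separate $\mathcal W_n$ from $\mathcal G_n$. We show that the skewness of the $\chi^2$ law moves the detection boundary for a narrow peak of unknown location.

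By monotonicity of $w$, there are infinitely many even $n$ with $w_{n^2}\le C\log n$. We work along these $n$.

Fix a smooth $\varphi\ge0$ supported in $(0,1)$ with $\int_0^1\varphi^2dx=1$, and put $\varphi_3=\int_0^1\varphi^3dx$. For a small fixed $\epsilon\in(0,1)$, set
$$a=\frac{\epsilon}{\sqrt{\log n}},\qquad m=\lfloor\log^2n\rfloor,\qquad V=\frac{ma^2}2,\qquad M=\lfloor e^V\rfloor\le\sqrt n,$$
$$h^{(i)}(\lambda)=a\,\varphi\Big(\frac{n|\lambda|}{2\pi m}-i\Big),\qquad0\le i<M.$$
These functions are supported on disjoint sets of $2m$ cells. They satisfy
$$\frac n4\int(h^{(i)})^2=V,\qquad\|h^{(i)}\|_*^2\le\|h^{(i)}\|_2\,\|(h^{(i)})'\|_2\lesssim a^2.$$

Their Fourier coefficients are $O((n/k)^6)$. Truncation at frequency $n^2$ therefore changes them by $O(n^{-4})$ uniformly, and changes the laws in $\mathcal W_n$ and $\mathcal G_n$ by $o(1)$. The truncated functions satisfy
$$\sum_kkw_kh_k^2\lesssim w_{n^2}a^2\lesssim\epsilon^2,$$
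so they define members of $\mathcal F$ when $\epsilon$ is small. We may thus compute with the $h^{(i)}$ themselves.

In either experiment, let $P_0$ be the law at $f=1$. Let $P^{(i)}$ be the law at $f=e^{h^{(i)}}$, let $\bar P$ be the uniform mixture of the $P^{(i)}$, and put $\Lambda_i=\log(dP^{(i)}/dP_0)$. Under $P_0$ the $\Lambda_i$ are i.i.d. For every $t>0$,
$$P^{(0)}(\Lambda_0>\log M+t)-e^{-t}\le\mathrm{TV}(P_0,\bar P)\le P^{(0)}(\Lambda_0>\log M-t)+e^{-t/2}.\tag{14}$$

For the lower bound, use the event $\{\max_i\Lambda_i>\log M+t\}$ and Markov's inequality. For the upper bound, let
$$\Xi=M^{-1}\sum_ie^{\Lambda_i}1\{\Lambda_i\le\log M-t\}.$$
Then $\operatorname{Var}_0\Xi\le e^{-t}$, and $\mathrm{TV}(P_0,\bar P)\le E_0(1-\Xi)_+\le1-E_0\Xi+e^{-t/2}$.

Take $t=V^{1/4}$, and note that $\log M=V+o(1)$.

In $\mathcal G_n$, we have $\Lambda_0\sim N(V,2V)$ under $P^{(0)}$. So (14) gives $\mathrm{TV}(P_0,\bar P)\to1/2$.

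In $\mathcal W_n$, write $h=h^{(0)}$ and $f=e^h$. Under $P^{(0)}$,
$$\Lambda_0=\tfrac12\sum_j\big((\bar f_j-1)\zeta_j^2-\log\bar f_j\big)$$
with independent standard normal $\zeta_j$. Its variance is $(2+o(1))V$, and it is asymptotically normal by Lyapunov's theorem.

The function $h$ oscillates by $O(a/m)$ on each cell, so $\sum_j(\log\bar f_j-\bar h_j)=o(1)$. Hence
$$E\Lambda_0=\frac n2\int(e^h-1-h)+o(1)\ge V+\tfrac13aV\varphi_3+o(1).$$
Since $aV/\sqrt{2V}\to\epsilon^2/2$, (14) gives
$$\liminf\mathrm{TV}(P_0,\bar P)\ge\Phi(\epsilon^2\varphi_3/6)>1/2,$$
where $\Phi$ is the standard normal distribution function. The two experiments are not asymptotically equivalent. Theorem 1 is proved. ∎

## 7. Two consequences

**Corollary 8 (all priors).** *Let $w_k\to\infty$, and let $\pi_n$ be any sequence of priors on $\mathcal F$. Draw $f\sim\pi_n$ and $X\sim N(0,T_n(f))$. Then the expected TV distance between the exact posterior of $f$ given $X$ and the Whittle posterior evaluated at $\Psi_{\hat g}X$ tends to zero.*

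*Proof.* By (9), the laws of $(f,\Psi_{\hat g}X,\hat g)$ and $(f,Y,\hat g(Y))$ are $o(1)$ apart. Condition on the last two coordinates. Under the first law we obtain the exact posterior, because $\Psi_{\hat g}$ is invertible and $\hat g$ is a randomized function of $X$. Under the second we obtain the Whittle posterior. If two joint laws are $\epsilon$ apart in TV, their conditional laws are at most $2\epsilon$ apart on average. ∎

The minimax rate for $d$ over a Sobolev ball of smoothness $s$ is $n^{-(2s-1)/(4s)}$ [MS, KR]. Theorem 1 gives the exact testing risk at this rate.

**Corollary 9 (exact minimax risk).** *Let $h$ range over $\sum_{k\ge1}k^{2s}h_k^2\le R^2$, where $s>1/2$. Consider testing $d=d_0$ against $d=d_0+\delta$, where $|d_0|<1/2$ and $\delta=c\,n^{-(2s-1)/(4s)}$ with $c>0$. The minimal sum of the two worst-case error probabilities in $\mathcal E_n$ converges to $2\Phi(-\varrho/2)$, where*
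$$\varrho^2=(1-x)\,b\,c^2\Big(\frac{x\,b\,c^2}{4R^2}\Big)^{1/(2s-1)},\qquad x=\frac1{2s},\quad b=\frac{\pi x}{\sin\pi x}.$$

*Proof.* By Theorem 1(b) we may work in $\mathcal G_n$. There we observe $d/k+h_k+n^{-1/2}\zeta_k$ for $k\ge1$. The zeroth coordinate involves only the free parameter $h_0$.

The two hypotheses are compact convex subsets of $\ell^2$. Let $\varrho_\delta$ be their distance. The minimax risk is $2\Phi(-\sqrt n\,\varrho_\delta/2)$: a nearest pair gives the lower bound, and its bisecting hyperplane attains it. Here
$$\varrho_\delta^2=\min\Big\{\sum_k(\delta/k-y_k)^2:\ \sum_kk^{2s}y_k^2\le4R^2\Big\}.$$
The minimizer is $y_k=(\delta/k)/(1+(k/K)^{2s})$, with $K$ chosen to give equality in the constraint. As $\delta\to0$ we have $K\to\infty$. The Riemann sums converge to beta integrals, giving
$$4R^2\sim x\,b\,\delta^2K^{2s-1},\qquad\varrho_\delta^2\sim(1-x)\,b\,\delta^2/K.$$
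Eliminating $K$ shows that $n\varrho_\delta^2\to\varrho^2$. ∎

## References

[BCLZ] L. Brown, A. Carter, M. Low, C.-H. Zhang, Equivalence theory for density estimation, Poisson processes and Gaussian white noise with drift, *Ann. Statist.* 32 (2004).

[BF] A. Brouste, M. Fukasawa, Local asymptotic normality property for fractional Gaussian noise under high-frequency observations, *Ann. Statist.* 46 (2018).

[BMR] C. Butucea, A. Meister, A. Rohde, Asymptotic equivalence of locally stationary processes and bivariate Gaussian white noise, arXiv:2410.05751.

[BZ] L. Brown, C.-H. Zhang, Asymptotic nonequivalence of nonparametric experiments when the smoothness index is 1/2, *Ann. Statist.* 26 (1998).

[Ca] A. Carter, Asymptotic approximation of nonparametric regression experiments with unknown variances, *Ann. Statist.* 35 (2007).

[CGLL] S. Cohen, F. Gamboa, C. Lacaux, J.-M. Loubes, LAN property for some fractional type Brownian motion, *ALEA* 10 (2013).

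[Da] R. Dahlhaus, Efficient parameter estimation for self-similar processes, *Ann. Statist.* 17 (1989).

[DPV] E. Di Nezza, G. Palatucci, E. Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, *Bull. Sci. Math.* 136 (2012).

[Du] P. Duren, *Univalent Functions*, Springer, 1983.

[FT] R. Fox, M. Taqqu, Large-sample properties of parameter estimates for strongly dependent stationary Gaussian time series, *Ann. Statist.* 14 (1986).

[Ga] J. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[GN] I. Grama, M. Nussbaum, Asymptotic equivalence for nonparametric generalized linear models, *Probab. Theory Related Fields* 111 (1998).

[GNZ] G. Golubev, M. Nussbaum, H. Zhou, Asymptotic equivalence of spectral density estimation and Gaussian white noise, *Ann. Statist.* 38 (2010); arXiv:0903.1314.

[HMW] R. Hunt, B. Muckenhoupt, R. Wheeden, Weighted norm inequalities for the conjugate function and Hilbert transform, *Trans. Amer. Math. Soc.* 176 (1973).

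[Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.

[KR] W. Kruijer, J. Rousseau, Bayesian semi-parametric estimation of the long-memory parameter under FEXP-priors, arXiv:1202.4863.

[KS] N. Kerzman, E. Stein, The Cauchy kernel, the Szegő kernel, and the Riemann mapping function, *Math. Ann.* 236 (1978).

[LLW] M. Lacey, J. Li, B. Wick, Schatten classes and commutator in the two weight setting, I. Hilbert transform, arXiv:2202.11854.

[LRR] O. Lieberman, R. Rosemarin, J. Rousseau, Asymptotic theory for maximum likelihood estimation of the memory parameter in stationary Gaussian processes, *Econometric Theory* 28 (2012).

[MS] E. Moulines, P. Soulier, Semiparametric spectral estimation for fractional processes, in *Theory and Applications of Long-Range Dependence*, Birkhäuser, 2003.

[Nu] M. Nussbaum, Asymptotic equivalence of density estimation and Gaussian white noise, *Ann. Statist.* 24 (1996).

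[PP] L. Päivärinta, P. Piiroinen, Fractional Brownian motion and asymptotic Bayesian estimation, arXiv preprint, 2016.

[SH] J. Schmidt-Hieber, Asymptotic equivalence for regression under fractional noise, *Ann. Statist.* 42 (2014).

[Wa] D. Wallace, Bounds on normal approximations to Student's and the chi-square distributions, *Ann. Math. Statist.* 30 (1959).
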